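\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Bord}{\operatorname{Bord}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\sHilb}{\operatorname{sHilb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem \ref{th:main}}
\newtheorem*{introcor}{Corollary \ref{cor:tqft}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The spin-statistics theorem from uniqueness of duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

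\begin{document}
\maketitle

\begin{abstract}
Stehouwer proved that a symmetric monoidal dagger functor between fermionically dagger compact categories is $B\Z/2$-equivariant whenever the target has no nontrivial iso-positive involutions.
We deduce this theorem from uniqueness of duals at a single object.
If $g$ is the isomorphism between two suitable duals, then the product of the spin and statistics involutions is $gg^\dagger$, and so it is the identity.
We also check by hand that the argument applies to super Hilbert spaces and spin bordisms, which gives the spin-statistics theorem for unitary topological quantum field theories.
\end{abstract}

\tableofcontents

\section{Introduction}

A full rotation of a particle and an exchange of two identical particles each produce a sign.
The spin-statistics theorem says that in a unitary quantum field theory the two signs agree \cite{Pauli,SW}.
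For topological quantum field theories (TQFTs), Johnson-Freyd \cite{JF} phrased this agreement as equivariance under the $2$-group $B\Z/2$.
Freed and Hopkins \cite[Theorem 11.3]{FH} derived it from reflection positivity for invertible theories, and Stehouwer \cite{S,Thesis} removed the invertibility assumption by proving a general theorem on dagger functors.
Since then, a higher version has been obtained for invertible theories \cite{KMS}, and a version for non-topological theories appears in the reconstruction of field theories from their partition functions \cite{MW}.
Here we give a short proof of Stehouwer's general theorem.

\subsection*{Spin and statistics for unitary TQFTs}

A \emph{unitary fermionic TQFT} is a symmetric monoidal dagger functor
\[
Z\colon \Bord^{\Spin}_n \to \sHilb
\]
from spin bordisms to super Hilbert spaces.
Each of these categories has a natural involution $\theta$ on its objects: the spin flip in the source and fermion parity in the target.
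Spin and statistics agree when $Z(\theta_Y)=\theta_{Z(Y)}$ for all $Y$, in which case $Z$ is called $B\Z/2$-equivariant.
The feature that the two categories have in common is a compatibility between $\theta$, daggers and duals, called \emph{fermionic dagger compactness} in \cite{S}.

\subsection*{Main results}

We prove the main theorem of \cite{S}, with its original definitions and hypotheses.

\begin{introthm}
Let $\cD_1,\cD_2$ be fermionically dagger compact, and assume that the only involutions in $\cD_2$ of the form $f^\dagger f$ with $f$ invertible are identities.
Then every symmetric monoidal dagger functor $F\colon\cD_1\to\cD_2$ is $B\Z/2$-equivariant.
\end{introthm}

\begin{introcor}
A unitary fermionic TQFT $Z$ satisfies $Z(\theta_Y)=\theta_{Z(Y)}$ for all $Y$.
\end{introcor}

The idea is that the dagger of a coevaluation differs from the evaluation by an endomorphism $t$, which we call the twist.
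Functors as above preserve twists, and changing the dual along an isomorphism $g$ replaces $t$ by $gtg^\dagger$.
An object in the image of $F$ has one dual with twist $F(\theta)$ and another with twist $\theta$.
Hence $F(\theta)=\theta gg^\dagger$, and the hypothesis forces $gg^\dagger=\id$.

The only earlier proof of the general theorem that we know is Stehouwer's.
It extends the $2$-equivalence of \cite{SS}, between dagger categories and anti-involutive categories with positivity structure, to the symmetric monoidal setting.
It then makes dual functors anti-involutive, shows that $F$ respects this structure, and compares images of positivity structures.
We need none of these steps.
Hermitian pairings occur below only because the original definition is phrased in terms of them, and one displayed computation removes them (Lemma \ref{lem:unwind}).

The ingredients of our argument have precedents.
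An equivalent form of the equation in Definition \ref{def:fermdual} is stated without proof in \cite[Remark 3.13]{S}, although the theorem is not derived from it there, and the untwisted case is treated in \cite[Section 2.4]{S}.
The twist is, up to conventions, Baez's \emph{balancing} \cite{Baez}, a relative of the statistics parameter of Doplicher, Haag and Roberts \cite{DHR}.
Baez shows in a linear semisimple setting that all dualities with unitary balancing have the same balancing; see also \cite[Theorem 3.5]{Galindo}.
Our proof can be read as a version of that uniqueness statement without linearity, or as a twisted version of the uniqueness of dagger duals up to unitary isomorphism \cite[Chapter 3]{HV}.

\section{Dagger categories}

\subsection{Symmetric monoidal dagger categories}

A \emph{dagger} on a category is a contravariant involutive functor $\dagger$ fixing all objects.
A morphism $v$ is \emph{unitary} if $v^\dagger=v^{-1}$, and \emph{iso-positive} if it equals $f^\dagger f$ for an isomorphism $f$.
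In a \emph{symmetric monoidal dagger category} one has $(f\otimes g)^\dagger=f^\dagger\otimes g^\dagger$, and the symmetry $\sigma$, the associators and the unitors are unitary.
We omit the last two from formulas.
A \emph{symmetric monoidal dagger functor} is a symmetric monoidal functor $F$ which commutes with $\dagger$ and whose structure maps $\mu\colon Fx\otimes Fy\to F(x\otimes y)$ and $\mu_0\colon 1\to F1$ are unitary.

A \emph{$B\Z/2$-action} is a monoidal natural automorphism $\theta$ of the identity functor with $\theta^2=\id$, taken to be unitary in the presence of a dagger.
A functor $F$ is \emph{equivariant} if $F(\theta_x)=\theta_{Fx}$ for all $x$.

\subsection{Dagger duality}

A \emph{duality} for $x$ is a triple $(y,e,c)$ in which $e\colon y\otimes x\to 1$ and $c\colon 1\to x\otimes y$ satisfy the triangle identities; we call $y$ a \emph{dual} of $x$.
We use the following standard facts about symmetric monoidal categories, see for instance \cite[Section 2.10]{EGNO}.
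\begin{itemize}
\item A morphism $f\colon z\to y$ is determined by $e(f\otimes\id_x)$.
\item If $(y',e',c')$ is a second duality for $x$, there is an isomorphism $g\colon y'\to y$ with
\begin{equation}\label{eq:unique}
e'=e(g\otimes\id_x),\qquad c=(\id_x\otimes g)c'.
\end{equation}
\item Monoidal functors take dualities to dualities.
\item If $y$ is a dual of $x$, then by symmetry $x$ is a dual of $y$.
\end{itemize}

\begin{definition}
A duality $(y,e,c)$ for an object $x$ of a symmetric monoidal dagger category has \emph{twist} $t\colon y\to y$ if
\begin{equation}\label{eq:twist}
c^\dagger\sigma_{y,x}=e(t\otimes\id_x).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:twist}
Let $(y,e,c)$ be a duality for $x$ with twist $t$.
\begin{enumerate}
\item Its image under a symmetric monoidal dagger functor $F$ has twist $F(t)$.
\item If $(y',e',c')$ is a duality for $x$ with twist $t'$, then $t=gt'g^\dagger$ for the isomorphism $g$ in \eqref{eq:unique}.
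\end{enumerate}
\end{lemma}
\begin{proof}
The image is $(Fy,\ \mu_0^{-1}F(e)\mu,\ \mu^{-1}F(c)\mu_0)$.
Since $\mu$ and $\mu_0$ are unitary and $F$ is symmetric,
\[
\big(\mu^{-1}F(c)\mu_0\big)^\dagger\sigma
=\mu_0^{-1}F(c^\dagger\sigma)\mu
=\mu_0^{-1}F(e)\mu\,(F(t)\otimes\id).
\]
The second statement follows from \eqref{eq:unique} and naturality of $\sigma$:
\[
e(t\otimes\id)=c^\dagger\sigma
=c'^\dagger\sigma\,(g^\dagger\otimes\id)
=e'(t'g^\dagger\otimes\id)
=e(gt'g^\dagger\otimes\id).\qedhere
\]
\end{proof}

\section{Fermionic dagger categories}

\begin{definition}\label{def:fermdual}
In a symmetric monoidal dagger category with $B\Z/2$-action $\theta$, a duality $(y,e,c)$ for $x$ is \emph{fermionic} if its twist is $\theta_y$, that is,
\[
c^\dagger\sigma_{y,x}=e(\theta_y\otimes\id_x).
\]
The category \emph{has fermionic duals} if every object admits such a duality.
\end{definition}

\subsection{Super Hilbert spaces}

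The objects of $\sHilb$ are finite-dimensional Hilbert spaces with an orthogonal $\Z/2$-grading, and its morphisms are the even linear maps.
It has the usual adjoints and tensor product, the symmetry $v\otimes w\mapsto(-1)^{|v||w|}w\otimes v$, and the action $\theta v=(-1)^{|v|}v$.%
\footnote{In \cite{S} the pairing has $\langle v,v\rangle\in i\R_{\geq0}$ for odd $v$, and the tensor product of pairings carries a Koszul sign.
Multiplying the pairing by $-i$ on the odd part gives our convention: adjoints of even maps do not change, and the Koszul sign cancels against $i^2$.}

\begin{lemma}\label{lem:shilb}
The category $\sHilb$ has fermionic duals, and its only iso-positive involutions are identities.
\end{lemma}
\begin{proof}
Choose a homogeneous orthonormal basis $(v_a)$ of $V$, and declare the dual basis $(v^a)$ of $V^*$ orthonormal.
Then $e(v^a\otimes v_b)=\delta_{ab}$ and $c(1)=\sum_a v_a\otimes v^a$ define a duality, and
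\[
c^\dagger\sigma(v^a\otimes v_b)=(-1)^{|v_a|}\delta_{ab}=e(\theta v^a\otimes v_b).
\]
An operator $f^\dagger f$ is positive, so if it squares to the identity, all its eigenvalues are $1$.
\end{proof}

\subsection{Fermionic dagger compactness}

We recall the original definition, in order to show that it provides fermionic duals.
Let $\cC$ be a symmetric monoidal category with an \emph{anti-involution}: a symmetric monoidal functor $d\colon\cC\to\cC^{\mathrm{op}}$ with a coherent monoidal isomorphism $\eta\colon\id\cong d^2$.
Denote the structure maps of $d$ by $\chi\colon dx\otimes dy\to d(x\otimes y)$ and $u\colon 1\to d1$.
A \emph{Hermitian pairing} on $x$ is an isomorphism $h\colon x\to dx$ with $d(h)\eta_x=h$.
A monoidal positivity structure is a class $P$ of such pairings, and it defines a symmetric monoidal dagger category $\cC_P$ as follows.
The objects are the pairs $(x,h)$ with $h\in P$, the morphisms and the symmetry are those of $\cC$, the unit is $(1,u)$, and
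\begin{equation}\label{eq:CP}
(x,h)\otimes(y,k)=\big(x\otimes y,\chi(h\otimes k)\big),\qquad
f^\dagger=h^{-1}d(f)k\quad\text{for }f\colon(x,h)\to(y,k).
\end{equation}

Suppose that $\cC$ has a $B\Z/2$-action $\theta$ with $d(\theta_x)=\theta_{dx}$, and a duality $(x^*,e_x,c_x)$ for each $x$.
Applying $d$ exhibits $d(x^*)$ as a dual of $dx$, with evaluation
\[
\varepsilon=u^{-1}d(c_x)\chi\,\sigma\colon d(x^*)\otimes dx\to 1.
\]
The canonical isomorphism $\kappa\colon(dx)^*\to d(x^*)$ and the transpose $h^*\colon(dx)^*\to x^*$ of a pairing $h$ are defined by
\begin{equation}\label{eq:kappa}
\varepsilon(\kappa\otimes\id)=e_{dx},\qquad
e_{dx}(\id\otimes h)=e_x(h^*\otimes\id).
\end{equation}

\begin{definition}[{\cite[Definition 3.12]{S}}]\label{def:fdc}
The category $\cC_P$ is \emph{fermionically dagger compact} if for every $h\colon x\to dx$ in $P$, the pairing
\[
k=\kappa\,(h^*)^{-1}\theta_{x^*}\colon x^*\to d(x^*)
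\]
also belongs to $P$.
The same term applies to any category identified with such a $\cC_P$ by an equivariant symmetric monoidal dagger equivalence.
\end{definition}

\begin{lemma}\label{lem:unwind}
Fermionically dagger compact categories have fermionic duals.
\end{lemma}
\begin{proof}
Let $(x,h)\in\cC_P$.
By assumption $(x^*,k)$ is an object of $\cC_P$, and $e_x,c_x$ make it a dual of $(x,h)$.
Using \eqref{eq:CP}, naturality of $\sigma$, and the two equations \eqref{eq:kappa} in turn,
\[
c_x^\dagger\sigma
=u^{-1}d(c_x)\chi(h\otimes k)\sigma
=\varepsilon(k\otimes h)
=e_{dx}\big((h^*)^{-1}\theta_{x^*}\otimes h\big)
=e_x(\theta_{x^*}\otimes\id).
\]
Fermionic duals pass along equivariant symmetric monoidal dagger equivalences.
Indeed, Lemma \ref{lem:twist}(1) treats objects in the image, every object is unitarily isomorphic to one of these, and transporting $e$ and $c$ along a unitary isomorphism out of $x$ preserves \eqref{eq:twist}.
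\end{proof}

\subsection{The spin-statistics theorem}

\begin{theorem}[Main Theorem]\label{th:main}
Let $\cD_1$ and $\cD_2$ be fermionically dagger compact, or merely have fermionic duals.
If the only iso-positive involutions in $\cD_2$ are identities, then every symmetric monoidal dagger functor $F\colon\cD_1\to\cD_2$ is $B\Z/2$-equivariant.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:unwind}, both categories have fermionic duals.
Let $x\in\cD_1$, let $y$ be a fermionic dual of $x$, and let $y'$ be a fermionic dual of $Fx$.
By Lemma \ref{lem:twist}(1), $Fy$ is a second dual of $Fx$, with twist $F(\theta_y)$.
Lemma \ref{lem:twist}(2) and naturality of $\theta$ give an isomorphism $g\colon y'\to Fy$ with
\[
F(\theta_y)=g\,\theta_{y'}\,g^\dagger=\theta_{Fy}\,gg^\dagger .
\]
So $gg^\dagger=\theta_{Fy}F(\theta_y)$ is a product of two involutions, which commute by naturality of $\theta$ in $\cD_2$.
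It is therefore an iso-positive involution, hence the identity, and $F(\theta_y)=\theta_{Fy}$.

Any $z\in\cD_1$ is isomorphic to such a $y$: take $x$ to be a dual of $z$, so that $z$ and $y$ are both duals of $x$.
By naturality, $F(\theta_z)=\theta_{Fz}$.
\end{proof}

\begin{remark}
This argument uses only that the two actions are natural and square to the identity.
Neither their monoidality nor their unitarity plays a role.
\end{remark}

To apply the theorem to TQFTs, we need fermionic duals in $\Bord^{\Spin}_n$ for $n\geq1$.
The corresponding fact is sketched in \cite{S} and proved in \cite{Thesis}.
We give a direct verification, which rests on the same Clifford algebra sign.

First we write the dagger of \cite[Section 3.2]{S}, which comes from \cite[Section 4]{FH}, in terms of bordisms.
Regard a spin structure as a $\Pin^+$-structure together with an orientation, and let a bar denote reversal of the orientation with the $\Pin^+$-structure kept fixed.
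An object $Y$ is a closed $(n-1)$-manifold with a spin structure on $TY\oplus\R\partial_t$.
A bordism $W\colon Y_0\to Y_1$ comes with spin isomorphisms $\phi_j\colon TY_j\oplus\R\partial_t\to TW|_{Y_j}$ extending the inclusions of $TY_j$, such that $\partial_t$ points inward along $Y_0$ and outward along $Y_1$.
Precomposing $W$ with the spin flip $\theta_{Y_0}$ multiplies $\phi_0$ by $-1\in\Spin_n$.

Let $\gamma\in\Pin_n^+$ be the last Clifford generator, so that $\gamma^2=1$.
The reflection $\partial_t\mapsto-\partial_t$ lifts to an automorphism $r_Y$ of the $\Pin_n^+$-bundle of $Y$, given on pin frames $p$ with last vector $\partial_t$ by
\[
r_Y(p)=o(p)\,p\gamma ,
\]
where $o(p)=\pm1$ is the orientation of $p$.
Two such frames at a point differ by some $a\in\Pin^+_{n-1}$, and $\gamma a=\det(a)\,a\gamma$, so this formula extends equivariantly to all frames.%
\footnote{For $n\geq2$, the map $r_Y$ is the Hermitian pairing written down in \cite{S}.
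For $n=1$, where that formula needs modification, our convention is the one displayed, with $\Pin_0^+=\{\pm1\}$.}
It shows that
\begin{equation}\label{eq:r}
r_Y^2=1,\qquad r_{\ol Y}=-r_Y .
\end{equation}
The dagger $W^\dagger\colon Y_1\to Y_0$ is $\ol W$ with boundary identifications $\phi_jr_{Y_j}$.

\begin{lemma}\label{lem:bord}
The category $\Bord_n^{\Spin}$ has fermionic duals.
\end{lemma}
\begin{proof}
Write $r=r_Y$, and give $I=Y\times[0,1]$ the product spin structure.
The flip $t\mapsto1-t$, lifted by $r$, is a spin diffeomorphism between $I$ and $\ol I$.
It exchanges the ends and composes their identifications with $r$.
Define $e\colon\ol Y\sqcup Y\to\emptyset$ and $c\colon\emptyset\to Y\sqcup\ol Y$ by the first two rows of the following table, which lists each end with its identification.
\[
\begin{array}{l|ccc}
 & \text{manifold} & t=0 & t=1\\ \hline
e & I & (Y,1) & (\ol Y,r)\\
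c & I & (\ol Y,r) & (Y,1)\\
c^\dagger & \ol I & (\ol Y,-1) & (Y,r)\\
c^\dagger\text{ after the flip} & I & (Y,1) & (\ol Y,-r)
\end{array}
\]
Gluing $e$ to $c$ along $\ol Y$ gives the identity cylinder on $Y$.
Gluing them along $Y$ gives a cylinder with both ends $(\ol Y,r)$, which the flip turns into the identity cylinder on $\ol Y$.
Thus $(\ol Y,e,c)$ is a duality for $Y$.
The last two rows follow from \eqref{eq:r}.
The last row differs from the first only by the sign on $\ol Y$, so $c^\dagger\sigma=e(\theta_{\ol Y}\sqcup\id_Y)$.
\end{proof}

\begin{corollary}\label{cor:tqft}
A symmetric monoidal dagger functor $Z\colon\Bord_n^{\Spin}\to\sHilb$ satisfies $Z(\theta_Y)=\theta_{Z(Y)}$ for all $Y$.
\end{corollary}
\begin{proof}
Lemmas \ref{lem:shilb} and \ref{lem:bord} verify the hypotheses of Theorem \ref{th:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baez}
John Baez.
Higher-dimensional algebra II: 2-Hilbert spaces.
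\emph{Advances in Mathematics}, 127:125--189, 1997.

\bibitem{DHR}
Sergio Doplicher, Rudolf Haag, and John Roberts.
Local observables and particle statistics I.
\emph{Communications in Mathematical Physics}, 23:199--230, 1971.

\bibitem{EGNO}
Pavel Etingof, Shlomo Gelaki, Dmitri Nikshych, and Victor Ostrik.
\emph{Tensor categories}.
American Mathematical Society, 2015.

\bibitem{FH}
Daniel Freed and Michael Hopkins.
Reflection positivity and invertible topological phases.
\emph{Geometry \& Topology}, 25(3):1165--1330, 2021.

\bibitem{Galindo}
C\'esar Galindo.
On braided and ribbon unitary fusion categories.
arXiv:1209.2022, 2012.

\bibitem{HV}
Chris Heunen and Jamie Vicary.
\emph{Categories for quantum theory: an introduction}.
Oxford University Press, 2019.

\bibitem{JF}
Theo Johnson-Freyd.
Spin, statistics, orientations, unitarity.
\emph{Algebraic \& Geometric Topology}, 17(2):917--956, 2017.

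\bibitem{KMS}
Cameron Krulewski, Lukas M\"uller, and Luuk Stehouwer.
A higher spin-statistics theorem for invertible quantum field theories.
arXiv:2408.03981, 2024.

\bibitem{MW}
Jacob McNamara and Zhencheng Wang.
Wormholes as red herrings: reflection positivity and the reconstruction of unitary quantum field theories.
arXiv:2607.01322, 2026.

\bibitem{Pauli}
Wolfgang Pauli.
The connection between spin and statistics.
\emph{Physical Review}, 58(8):716, 1940.

\bibitem{S}
Luuk Stehouwer.
The spin-statistics theorem for topological quantum field theories.
arXiv:2403.02282, 2024.

\bibitem{Thesis}
Luuk Stehouwer.
\emph{Unitary fermionic topological field theory}.
PhD thesis, University of Bonn, 2024.

\bibitem{SS}
Luuk Stehouwer and Jan Steinebrunner.
Dagger categories via anti-involutions and positivity.
\emph{Theory and Applications of Categories}, 41(56):2013--2040, 2024.

\bibitem{SW}
Raymond Streater and Arthur Wightman.
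\emph{PCT, spin and statistics, and all that}.
Princeton University Press, 2000.

\end{thebibliography}

\end{document}
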